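\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BSol}{\mathcal{BS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title[Boone--Higman for groups acting on locally finite trees]
{A short proof of the Boone--Higman Conjecture for groups acting faithfully on locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

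\begin{document}

\begin{abstract}
Bux, Llosa Isenrich and Wu proved that a group acting faithfully and cocompactly on a locally finite tree, with edge stabilisers of type $F_n$, embeds in a simple group of type $F_n$. We give a short proof, in which the group is embedded by explicit formulas in a simple R\"over--Nekrashevych group. This recovers the Boone--Higman Conjecture for Baumslag--Solitar groups, free-by-cyclic groups and the other classes treated in their work.
\end{abstract}

\maketitle

\section*{Introduction}

Finitely generated subgroups of finitely presented simple groups have solvable word problem. Boone and Higman \cite{BH74} asked whether the converse holds; see \cite{BBMZ} for the history of this question.

\begin{conj*}[Boone--Higman]
Every finitely generated group with solvable word problem is a subgroup of a finitely presented simple group.
\end{conj*}

In 2024 Bux, Llosa Isenrich and Wu \cite{BLW} established the conjecture for many groups acting on trees. The purpose of this paper is to give a simpler proof of their three main theorems, including the versions for higher finiteness properties. Throughout, $n\in\{1,2,\dots,\infty\}$. Type $F_2$ is the same as finite presentability.

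\begin{athm}\label{thm:A}
Each of the following groups embeds in a simple group of type $F_\infty$, and so satisfies the Boone--Higman Conjecture:
\begin{enumerate}
\item the Baumslag--Solitar groups;
\item the extensions of a finitely generated free group by a cyclic group;
\item the Leary--Minasyan groups;
\item the Euclidean triangle Artin groups.
\end{enumerate}
\end{athm}

The central result is the following.

\begin{athm}\label{thm:B}
Suppose that $G$ acts faithfully and cocompactly on a locally finite tree, with edge stabilisers of type $F_n$. Then $G$ embeds in a simple group of type $F_n$.
\end{athm}

Theorem~\ref{thm:A} is deduced from it by way of a statement that also covers unfaithful actions. As in \cite{BLW}, let $\BSol_G$ be the class of fundamental groups of finite graphs of groups whose vertex groups are abstractly commensurable with $G$ and whose edge groups have finite index in the adjacent vertex groups.

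\begin{athm}\label{thm:C}
Let $G$ be of type $F_n$. If some member of $\BSol_G$ acts faithfully on its Bass--Serre tree, then all members of $\BSol_G$ embed in simple groups of type $F_n$.
\end{athm}

The proof of Theorem~\ref{thm:B} in \cite{BLW} passes through two overgroups. The first is a group of permutations of the vertices of a tree. Its finiteness properties, and those of the stabilisers of finite sets, come from a Stein--Farley complex with several types of carets, whose descending links require a delicate analysis. The second is a twisted Brin--Thompson group, whose finiteness properties are supplied by a theorem of Belk and Zaremsky \cite{BZ}. Since then, free-by-cyclic groups have been treated again through a Boone--Higman embedding of $\mathrm{Aut}(\BF_k)$ \cite{BFFHZ}, and recent preprints of OpenAI prove the conjecture in general \cite{OAI1}, even with overgroups of type $F_\infty$ \cite{OAI2}. The last of these rests on a recursion-theoretic construction of rings and a new homological finiteness criterion, and it also ends with an application of \cite{BZ}. We use none of these results.

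Our proof has a single overgroup. Write $G$ as the fundamental group of a graph of groups, and let $P$ be the direct product of the vertex groups. The rule for pushing an element of a vertex group through a normal form makes $P$ a self-similar group. We add two letters $a$ and $b$ to its alphabet and obtain a self-similar action of $P\times P$. The letter $b$ forces the R\"over--Nekrashevych group $V_d(P\times P)$ to be simple. The letter $a$ allows each edge of the graph to act by a prefix replacement, given by the four rules~\eqref{eq:theta}. The resulting homomorphism $G\to V_d(P\times P)$ is injective because each element writes its own normal form in front of a test sequence. Only one type of caret occurs, so the finiteness properties follow from Brown's classical argument for the Higman--Thompson groups \cite{Bro}.

Besides \cite{BLW}, the closest earlier work is Zaremsky's theorem that self-similar groups of type $F_n$ embed in simple groups of type $F_n$ \cite{Zar}. Its simple groups are commutator subgroups of R\"over--Nekrashevych groups. It cannot be applied to $G$ itself, since self-similar groups are residually finite and $BS(2,3)$ is not. The new steps here are the doubling construction of Section~\ref{sec:simple} and the embedding of Section~\ref{sec:graphs}. The results of Sections~\ref{sec:RN}--\ref{sec:finiteness} are known, and we prove them so that the whole argument is in view. The only outside results used for Theorems~\ref{thm:B} and~\ref{thm:C} are Bass--Serre theory, the nerve theorem, Brown's criterion and the simplicity of the Higman--Thompson group $V_d$ for even $d$.

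\section{R\"over--Nekrashevych groups}\label{sec:RN}

We begin with the basic definitions; see \cite{Nek05,Nek18} for background.

\begin{defn}
A \emph{recursion} for a group $Q$ on a finite alphabet $X$ consists of an action of $Q$ on $X$ and elements $q|_x\in Q$, for $q\in Q$ and $x\in X$, such that $(qr)|_x=q|_{r(x)}\,r|_x$. It defines an action of $Q$ on finite and infinite words by
\[
q(x\xi)=q(x)\,q|_x(\xi).
\]
If the action on finite words is faithful, we say that $Q$ is \emph{self-similar} on $X$. The action on $X$ need not be transitive.
\end{defn}

Let $Q$ be self-similar on $X$, where $d=|X|\geq 2$, and let $C=X^{\BN}$. We identify a finite word $w$ with the map $C\to C$, $\xi\mapsto w\xi$, and call its image $wC$ a \emph{cone}. Iterating the recursion gives elements $q|_w\in Q$ with
\begin{equation}\label{eq:push}
q\circ w=q(w)\circ q|_w.
\end{equation}

\begin{defn}
A \emph{chart} is an injective map $\phi\colon C\to C$ such that for every sufficiently long word $w$ there are a word $u$ and an element $q\in Q$ with $\phi\circ w=u\circ q$. The \emph{R\"over--Nekrashevych group} $V_d(Q)$ is the group of bijective charts. Its subgroup $V_d=V_d(\{1\})$ is the \emph{Higman--Thompson group}.
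\end{defn}

By \eqref{eq:push}, if the condition on $\phi\circ w$ holds for one word $w$, then it holds for all extensions of $w$. It follows that compositions of charts and inverses of bijective charts are charts. It also follows that charts can be glued: if $\phi_1,\dots,\phi_k$ and $\psi_1,\dots,\psi_k$ are charts, and the images in each list partition $C$, then there is a unique $g\in V_d(Q)$ with
\begin{equation}\label{eq:glue}
g\phi_i=\psi_i\qquad(1\leq i\leq k).
\end{equation}
For a non-empty word $w$ and $g\in V_d(Q)$, let $\lambda_w(g)$ be the element that maps $w\xi$ to $w\,g(\xi)$ and fixes all points outside $wC$. Then $\lambda_w$ is an injective endomorphism of $V_d(Q)$.

\begin{lem}\label{lem:gens}
\leavevmode
\begin{enumerate}
\item $V_d(Q)$ is generated by $V_d$ and the subgroups $\lambda_w(Q)$.
\item For non-empty words $u,w$, the maps $\lambda_u$ and $\lambda_w$ differ by a conjugation in $V_d(Q)$.
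\end{enumerate}
\end{lem}

\begin{proof}
Given $g\in V_d(Q)$, write $g\circ w=u_w\circ q_w$ for all words $w$ of some fixed large length. Then $g=f\prod_w\lambda_w(q_w)$, where $f\in V_d$ is defined by $f\circ w=u_w$. This proves (1).

The complement of $uC$ is a disjoint union of $(d-1)|u|$ cones, and subdividing one of them adds $d-1$ to this number. So the complements of $uC$ and $wC$ can be cut into equally many cones. Hence some $f\in V_d$ satisfies $f\circ u=w$, and it conjugates $\lambda_u$ to $\lambda_w$.
\end{proof}

\section{A lemma on flag complexes}\label{sec:flag}

In this section we record the connectivity statement needed for the finiteness properties. Here $(-1)$-connected means non-empty, and $m$-connected is no condition if $m<-1$.

\begin{thm}[{Nerve theorem \cite[Theorem 10.6]{Bjo}}]\label{thm:nerve}
Let $\Delta$ be a simplicial complex covered by a family of subcomplexes, and let $N$ be the nerve of the cover.
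\begin{enumerate}
\item If all non-empty finite intersections of members of the cover are contractible, then $\Delta$ is homotopy equivalent to $N$.
\item If for all $j\geq1$ every non-empty intersection of $j$ members is $(m-j+1)$-connected, then $\Delta$ is $m$-connected if and only if $N$ is.
\end{enumerate}
\end{thm}

The following consequence is well known; compare \cite{Mes,Kah}.

\begin{lem}\label{lem:flag}
Let $m\geq-1$ and let $K$ be a flag complex in which every set of at most $2m+2$ vertices lies in the closed star of some vertex. Then $K$ is $m$-connected.
\end{lem}

\begin{proof}
We induct on $m$. For $m=-1$ the hypothesis says that $K$ has a vertex. Let $m\geq0$ and cover $K$ by the closed stars of its vertices, which are contractible full subcomplexes. Any $m+2\leq 2m+2$ of them have a common vertex. So the nerve has complete $(m+1)$-skeleton and is $m$-connected.

Let $L$ be the intersection of the stars of $v_1,\dots,v_j$, where $2\leq j\leq m+2$. Let $S$ be a set of at most $2(m-j+1)+2$ vertices of the flag complex $L$. Then $S\cup\{v_1,\dots,v_j\}$ has at most $2m+2$ elements, so it lies in the star of some vertex $u$. Thus $u\in L$, and $S$ lies in the star of $u$ in $L$. By induction $L$ is $(m-j+1)$-connected, and Theorem~\ref{thm:nerve}(2) applies.
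\end{proof}

\section{Finiteness properties}\label{sec:finiteness}

The goal of this section is the following result. It is due to Scott \cite{Sco} for $n=2$ and to Skipper, Witzel and Zaremsky \cite[Theorem 4.15]{SWZ} in general. Our proof follows Brown's treatment of $V_d$ in \cite[Section 4]{Bro}.

\begin{prop}\label{prop:Fn}
If a self-similar group $Q$ is of type $F_n$, then so is $V_d(Q)$.
\end{prop}

We may assume that $n$ is finite. We use Brown's criterion in the following form \cite[Propositions 1.1 and 3.1]{Bro}, see also \cite[Theorem 7.3.1]{Geo}: \emph{a group is of type $F_n$ if it acts on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices and with simplex stabilisers of type $F_n$.}

A \emph{tile} is a class $[\phi]=\{\phi q\mid q\in Q\}$, where $\phi$ is a chart. Its \emph{image} is $\phi(C)$. Its \emph{children} are the $d$ tiles $[\phi x]$ with $x\in X$, and its \emph{descendants} are the tiles $[\phi w]$ with $w$ a possibly empty word. By \eqref{eq:push} these notions do not depend on the representative $\phi$. If the images of two descendants of a tile meet, then one is a descendant of the other.

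A \emph{basis} is a finite set of tiles whose images partition $C$. For bases $A$ and $B$, write $A\leq B$ if every tile of $B$ is a descendant of a tile of $A$. Every finite partition of $C$ into cones arises by successive subdivision, so $A\leq B$ holds exactly when $B$ is obtained from $A$ by repeatedly replacing a tile with its children. Let $\cB$ be the poset of bases, on which $V_d(Q)$ acts by $g[\phi]=[g\phi]$. We identify a poset with its geometric realisation.

\begin{lem}\label{lem:links}
If $|B|\geq(2n+1)d$, then $\cB_{<B}=\{A\in\cB\mid A<B\}$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
Call a tile \emph{reducible} if all its children belong to $B$. Let $K$ be the flag complex on the reducible tiles in which two tiles are adjacent if their images are disjoint, or equivalently if they have no common child. For a simplex $\sigma$ of $K$, let $B_\sigma$ be the basis obtained from $B$ by replacing the children of each $t\in\sigma$ with $t$.

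The complex $\cB_{<B}$ is covered by the subcomplexes $\cB_{\leq B_t}$ with $t$ reducible. Let $\sigma$ be a finite non-empty set of reducible tiles, and suppose that $A\leq B_t$ for all $t\in\sigma$. Then every $t\in\sigma$ is a descendant of a tile of $A$. If two different members of $\sigma$ had overlapping images, one would be a proper descendant of the other. Among their children we would then find two tiles of $B$ with strictly nested images, which is impossible. So $\sigma$ is a simplex of $K$, and $A\leq B_\sigma$. This shows that $\bigcap_{t\in\sigma}\cB_{\leq B_t}$ is the cone $\cB_{\leq B_\sigma}$ if $\sigma$ is a simplex, and is empty otherwise. By Theorem~\ref{thm:nerve}(1), $\cB_{<B}$ is homotopy equivalent to $K$.

Given at most $2n$ reducible tiles, we can choose $d$ tiles $[\phi_x]\in B$, indexed by $x\in X$, that are not among their children. The formula $\phi(x\xi)=\phi_x(\xi)$ defines a chart, and $[\phi]$ is a reducible tile adjacent to all the given ones. Hence $K$ is $(n-1)$-connected by Lemma~\ref{lem:flag}.
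\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Fn}]
By the definition of a chart, every basis lies below one that consists of tiles $[u]$ with $u$ a word. So it lies below the basis $\{[u]\mid u\in X^\ell\}$ for all large $\ell$. Thus $\cB$ is directed, and therefore contractible.

Let $\cB_k$ be the subposet of bases with at most $k$ tiles. The complex $\cB_k$ is obtained from $\cB_{k-1}$ by attaching a cone on $\cB_{<B}$ for each $B$ with $|B|=k$. For $k\geq(2n+1)d$, Lemma~\ref{lem:links} shows that this does not change $\pi_i$ for $i\leq n-1$. Since $\cB$ is contractible, $\cB_k$ is $(n-1)$-connected for such $k$. Fix one.

By \eqref{eq:glue}, $V_d(Q)$ is transitive on the bases of any given size $r$, and the stabiliser of such a basis is isomorphic to $Q^r\rtimes\mathrm{Sym}(r)$. Only finitely many elements of $\cB_k$ lie above a given basis. Hence there are finitely many orbits of simplices in $\cB_k$, and the stabiliser of a simplex has finite index in the stabiliser of its least vertex. In particular it is of type $F_n$, and Brown's criterion applies.
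\end{proof}

\section{A simple group from a self-similar group}\label{sec:simple}

R\"over--Nekrashevych groups can have infinite abelianisation. In this section we remove the abelianisation by doubling the self-similar group.

Let $P$ be self-similar on an alphabet $Y$. Let $X$ be $Y\sqcup\{a,b\}$ or $Y\sqcup\{a,b,c\}$, whichever has even cardinality $d$. Define a recursion for $Q=P\times P$ on $X$ by
\begin{equation}\label{eq:double}
\begin{aligned}
(p,r)(y\xi)&=p(y)\,(p|_y,1)(\xi)\qquad(y\in Y),\\
(p,r)(a\xi)&=a\,(p,r)(\xi),\\
(p,r)(b\xi)&=b\,(r,p)(\xi),\\
(p,r)(c\xi)&=c\,\xi.
\end{aligned}
\end{equation}
This is a recursion because each new letter $x$ is fixed by $Q$ and $q\mapsto q|_x$ is an endomorphism. For a word $w$ over $Y$, the element $(p,r)$ maps $w$ to $p(w)$ and $bw$ to $b\,r(w)$. So $Q$ is self-similar on $X$.

The letter $a$ is a persistent letter in the sense of \cite{SWZ}. Together with $b$ it produces an infinite repetition in the style of Mather \cite{Mat}: the element $(1,p)$ acts as $(p,1)$ on each cone $a^ibC$. The proof below combines this with Higman's theorem that \emph{$V_d$ is a non-abelian simple group when $d$ is even} \cite{Hig}. The rest of it is standard; compare \cite[Theorems 4.7 and 4.8]{Nek18}.

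\begin{prop}\label{prop:simple}
The group $\Gamma=V_d(P\times P)$ defined by \eqref{eq:double} is simple. If $P$ is of type $F_n$, then so is $\Gamma$.
\end{prop}

\begin{proof}
The second assertion follows from Proposition~\ref{prop:Fn}. For the first, we start by showing that $\Gamma$ is perfect. The image of $V_d$ in the abelianisation of $\Gamma$ is trivial. For $q\in Q$ let $\langle q\rangle$ be the image of $\lambda_w(q)$ in the abelianisation, which does not depend on $w$ by Lemma~\ref{lem:gens}(2). Since $\lambda_w(q)$ is the product of an element of $V_d$ and the elements $\lambda_{wx}(q|_x)$, we have $\langle q\rangle=\sum_{x\in X}\langle q|_x\rangle$. For $p\in P$ this gives
\begin{align*}
\langle(1,p)\rangle&=\langle(1,p)\rangle+\langle(p,1)\rangle,\\
\langle(p,1)\rangle&=\langle(p,1)\rangle+\langle(1,p)\rangle+\sum_{y\in Y}\langle(p|_y,1)\rangle.
\end{align*}
The first equation shows that $\langle(p,1)\rangle=0$ for all $p$. The second then shows that $\langle(1,p)\rangle=0$ for all $p$. By Lemma~\ref{lem:gens}(1), $\Gamma$ is perfect.

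Now let $N\trianglelefteq\Gamma$ contain an element $f\neq1$. Choose a cone $wC$ that is disjoint from $f(wC)$. The subgroups $\lambda_w(\Gamma)$ and $f\lambda_w(\Gamma)f^{-1}$ have disjoint supports, so they commute, and they have the same image in $\Gamma/N$. This image is therefore abelian as well as perfect, so $\lambda_w(\Gamma)\leq N$. By Lemma~\ref{lem:gens}(2), $\lambda_u(\Gamma)\leq N$ for all non-empty words $u$. In particular $N$ meets the simple group $V_d$ non-trivially and hence contains it. By Lemma~\ref{lem:gens}(1), $N=\Gamma$.
\end{proof}

\section{Embedding graphs of groups}\label{sec:graphs}

We now prove Theorem~\ref{thm:B}. We first fix notation from Bass--Serre theory, for which we refer to \cite[Section I.5]{Ser} and \cite[Section 1]{Bas}.

Let $\cG$ be a finite connected graph of groups with vertex groups $G_v$. Every oriented edge $e$ has an origin $o(e)$ and a reverse $\bar e\neq e$. Let $A_e\leq G_{o(e)}$ be the image of the edge group, and let $\alpha_e\colon A_e\to A_{\bar e}$ be the given isomorphism, so that $\alpha_{\bar e}=\alpha_e^{-1}$. We assume that each $A_e$ has finite index in $G_{o(e)}$. The \emph{path group} $F$ is the quotient of the free product of the $G_v$ and the free group on the oriented edges by the relations
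\begin{equation}\label{eq:relations}
\bar e=e^{-1},\qquad h\,e=e\,\alpha_e(h)\quad(h\in A_e).
\end{equation}
Choose left transversals $S_e\ni1$ for $A_e$ in $G_{o(e)}$, and consider the finite alphabet
\[
Y=\{se\mid e\text{ an oriented edge},\ s\in S_e\}.
\]
We write $e$ for the letter $1e$. A word $y_1\cdots y_k$ with $y_i=s_ie_i$ is \emph{reduced from $v$ to $u$} if $e_1,\dots,e_k$ is an edge path from $v$ to $u$ and $y_{i+1}\neq\bar e_i$ for all $i<k$.

Fix a vertex $v$. The fundamental group $G=\pi_1(\cG,v)$ is the subgroup of $F$ consisting of the products $wg$, where $w$ is reduced from $v$ to $v$ and $g\in G_v$. This \emph{normal form} is unique. The vertices of the Bass--Serre tree are the cosets $wG_u$, where $u$ is any vertex and $w$ is reduced from $v$ to $u$, and $G$ acts on them by left multiplication. Up to isomorphism, the group and its action do not depend on $v$.

Let $P=\prod_vG_v$, and regard each $G_v$ as a subgroup of $P$. For $p=(p_v)\in P$ and $se\in Y$, write $p_{o(e)}s=s'h$ with $s'\in S_e$ and $h\in A_e$, and put
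\begin{equation}\label{eq:recursion}
p(se)=s'e,\qquad p|_{se}=\alpha_e(h)\in G_{o(\bar e)}.
\end{equation}
Since each $\alpha_e$ is a homomorphism, this is a recursion for $P$ on $Y$. It is the usual recursion attached to a family of virtual endomorphisms, see \cite[Chapter 2]{Nek05}.

\begin{lem}\label{lem:faithful}
If $G$ acts faithfully on its Bass--Serre tree, then $P$ is self-similar on $Y$.
\end{lem}

\begin{proof}
By \eqref{eq:relations}, the identity $p_{o(e)}\cdot se=p(se)\cdot p|_{se}$ holds in $F$. By induction on the length, $p_v\,wG_u=p(w)\,G_u$ for every word $w$ that is reduced from $v$ to $u$. So if $p$ fixes all words, then $p_v$ acts trivially on the Bass--Serre tree based at $v$. Hence $p_v=1$ for every $v$.
\end{proof}

Assume from now on that the action on the tree is faithful, and let $X$, $C$ and $\Gamma=V_d(P\times P)$ be as in Section~\ref{sec:simple}. We let $p\in P$ act on $C$ as $(p,1)$ does.

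\begin{prop}\label{prop:embedding}
The group $G$ embeds in $\Gamma$.
\end{prop}

\begin{proof}
We define an action of $F$ on $D=C\setminus aC$. The vertex groups fix the letter $a$, so they already act on $D$. For a letter $x\in Y$, let $E_x$ be the set of sequences that begin with neither $a$ nor $x$. For every oriented edge $e$ we have
\[
D=E_{\bar e}\;\sqcup\;\bar eE_e\;\sqcup\;\bar eeC\;\sqcup\;\bar eaC,
\]
and we define $\theta_e\colon D\to D$ on these four parts by
\begin{equation}\label{eq:theta}
\eta\mapsto e\eta,\qquad
\bar e\eta\mapsto\eta,\qquad
\bar ee\xi\mapsto ea\xi,\qquad
\bar ea\xi\mapsto e\bar e\xi.
\end{equation}
The images are $eE_{\bar e}$, $E_e$, $eaC$ and $e\bar eC$. These are the four parts used to define $\theta_{\bar e}$, and $\theta_{\bar e}$ reverses each of the four rules. Thus $\theta_{\bar e}=\theta_e^{-1}$.

Let $h\in A_e$ and $h'=\alpha_e(h)$. By \eqref{eq:recursion} and \eqref{eq:double}, for all $\xi\in C$ we have
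\[
h(e\xi)=e\,h'(\xi),\quad h'(\bar e\xi)=\bar e\,h(\xi),\quad
h(a\xi)=a\,h(\xi),\quad h'(a\xi)=a\,h'(\xi).
\]
Hence $h$ preserves $E_e$, and $h'$ preserves each of the four parts on which $\theta_e$ was defined. On these parts both $h\theta_e$ and $\theta_eh'$ are given by
\[
\eta\mapsto e\,h'(\eta),\qquad
\bar e\eta\mapsto h(\eta),\qquad
\bar ee\xi\mapsto ea\,h'(\xi),\qquad
\bar ea\xi\mapsto e\bar e\,h(\xi).
\]
So the relations \eqref{eq:relations} hold, and $F$ acts on $D$ with $e$ acting as $\theta_e$. Extend this action by the identity on $aC$. Every generator of $F$ then acts as a bijective chart, and we obtain a homomorphism $\rho\colon F\to\Gamma$.

It remains to see that $\rho$ is injective on $G$. If $\eta\in E_{\bar e}$ and $s\in S_e$, then the first rule in \eqref{eq:theta} and \eqref{eq:recursion} give
\[
\rho(s)\rho(e)(\eta)=s(e\eta)=(se)\,\eta.
\]
In other words, the element $se$ of $F$ prepends the letter $se$. Let $wg\in G$ be in normal form. By \eqref{eq:double} we have $g(bb\xi)=bb\,g(\xi)$. As $w$ is reduced, the last display applies to each letter of $w$ in turn, from right to left, and yields
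\[
\rho(wg)(bb\xi)=w\,bb\,g(\xi)\qquad(\xi\in C).
\]
If $\rho(wg)=1$, then $w$ is empty, because $b\notin Y$. Then $g$ acts trivially on $C$, so $g=1$.
\end{proof}

\begin{thm}\label{thm:graphs}
Let $G$ be the fundamental group of a finite graph of groups with vertex groups of type $F_n$ and edge groups of finite index. If $G$ acts faithfully on its Bass--Serre tree, then it embeds in a simple R\"over--Nekrashevych group of type $F_n$.
\end{thm}

\begin{proof}
The group $P$ is of type $F_n$, and it is self-similar by Lemma~\ref{lem:faithful}. Apply Propositions~\ref{prop:simple} and~\ref{prop:embedding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the tree is a point, then $G$ is trivial. Otherwise subdivide every edge once, so that $G$ acts without inversions. By local finiteness, all vertex and edge stabilisers are commensurable with the original edge stabilisers, and hence are of type $F_n$. The quotient graph of groups satisfies the hypotheses of Theorem~\ref{thm:graphs}.
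\end{proof}

\begin{ex}
The group $BS(2,3)$ acts faithfully on its Bass--Serre tree. Here $P=\BZ$ and $Y$ has $2+3$ letters. So $BS(2,3)$ embeds in a simple group $V_8(\BZ^2)$ of type $F_\infty$.
\end{ex}

\section{Generalised Baumslag--Solitar groups}\label{sec:BS}

To pass from faithful actions to the whole class $\BSol_G$, we join two graphs of groups by an edge. This idea is taken from \cite{BLW}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $H,K\in\BSol_G$, where $H$ acts faithfully on its Bass--Serre tree. Choose vertex groups $H_v$ and $K_u$. They have isomorphic subgroups of finite index. Join $v$ to $u$ by a new edge that identifies these subgroups, and let $L\in\BSol_G$ be the fundamental group of the resulting graph of groups, based at $v$.

By the uniqueness of normal forms, $H$ and $K$ embed in $L$, and the tree of $H$ embeds $H$-equivariantly in the tree of $L$. An element of $L$ that acts trivially on the tree of $L$ fixes the base vertex, so it lies in $H_v\leq H$. It also acts trivially on the tree of $H$, so it is trivial. All vertex groups of $L$ are commensurable with $G$ and hence of type $F_n$. By Theorem~\ref{thm:graphs}, $L$ embeds in a simple group of type $F_n$, and so does $K$.
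\end{proof}

\section{Explicit classes of groups}\label{sec:examples}

To deduce Theorem~\ref{thm:A}, we need one faithful example for free abelian groups and one for free groups. For the latter we use the modular group in place of the Burger--Mozes groups used in \cite{BLW}.

\begin{prop}\label{prop:examples}
Let $G$ be a free abelian group or a free group of finite rank. Then every member of $\BSol_G$ embeds in a simple group of type $F_\infty$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:C} it is enough to find one member that acts faithfully on its Bass--Serre tree. We use HNN extensions. The kernel $N$ of the action of an HNN extension on its tree lies in both associated subgroups and is normalised by the stable letter.

For $G=\BZ^k$ with $k\geq0$, take the HNN extension along $\BZ^k\to2\BZ^k$, $x\mapsto2x$. Then $N=2N$, so $N$ is trivial.

A non-abelian free group of finite rank is abstractly commensurable with $\mathrm{PSL}_2(\BZ)$. Take the HNN extension of $\mathrm{PSL}_2(\BZ)$ along the map
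\[
\pm\begin{pmatrix}x&y\\2z&t\end{pmatrix}\longmapsto
\pm\begin{pmatrix}x&2y\\z&t\end{pmatrix},
\]
which is conjugation by $\mathrm{diag}(2,1)$ and is an isomorphism between two subgroups of index three. It maps $N$ onto itself. So the off-diagonal entries of every element of $N$ are divisible by all powers of $2$, and $N$ is trivial.
\end{proof}

The argument for $\BZ^k$ applies equally to any group of type $F_n$ that has an injective endomorphism $f$ with image of finite index and $\bigcap_{i}\operatorname{im}(f^i)=\{1\}$. It then gives simple overgroups of type $F_n$. This covers the nilpotent examples in \cite{BLW}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We check that all the groups are covered by Proposition~\ref{prop:examples}. The group $BS(k,l)$ lies in $\BSol_{\BZ}$ if $kl\neq0$. If $kl=0$, it is a free product of two cyclic groups and lies in $\BSol_{\{1\}}$. An extension of the free group $\BF_k$ by a cyclic group is either an HNN extension of $\BF_k$ along an automorphism or is commensurable with $\BF_k$. In both cases it lies in $\BSol_{\BF_k}$. The Leary--Minasyan groups are by definition HNN extensions of $\BZ^k$ along subgroups of finite index \cite{LM}. Finally, Squier \cite{Squ} showed that each Euclidean triangle Artin group is an amalgam or an HNN extension of finitely generated free groups along subgroups of finite index.
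\end{proof}

\begin{rem}
It is noted in \cite{BLW} that the method there also yields the permutational form of the Boone--Higman Conjecture. This can be recovered from our embedding for $n\geq2$. Every orbit of $\Gamma$ in $C$ is dense, so $\Gamma$ acts faithfully on it. Two points of an orbit can be exchanged by an element supported in arbitrarily small neighbourhoods of them, so this action is highly transitive. By \cite[Theorem C]{BFFHZ}, finitely generated subgroups of highly transitive finitely presented simple groups satisfy the permutational conjecture. On the other hand, our proof bypasses the rigid permutation groups of \cite{BLW} and says nothing about their finiteness properties.
\end{rem}

\end{document}
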